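\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Hy}{\mathsf{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Random induced subgraphs of transitive graphs]
{Large components in random induced subgraphs of transitive graphs of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Select each vertex of a finite graph of degree $d$ independently with probability of order $1/d$. We prove a finite criterion, with constants independent of $d$, under which the induced subgraph has a unique giant component whose size is determined locally. The graph need not be an expander or locally tree-like. The criterion applies to all vertex- and edge-transitive graphs of diameter $o(N/\log N)$, where $N=|V|/d$. We deduce that, for vertex- and edge-transitive graphs with $d,N\to\infty$, the giant component appears at $1/d$, as it does in the $n$-cube, if and only if this diameter condition holds and each vertex lies on $o(d^3)$ four-cycles. We also characterize, among all vertex-transitive graphs, those in which the other components have logarithmic size with exponential tails.
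\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Ajtai, Koml\'os and Szemer\'edi \cite{AKS} showed that the $n$-cube has a giant component when its edges are kept with probability $(1+\epsilon)/n$. For random induced subgraphs, where each vertex is kept with probability $\lambda_n$, the corresponding result is due to Bollob\'as, Kohayakawa and {\L}uczak \cite{BKL}. Reidys \cite{Reidys} extended it to $\lambda_n=(1+\chi_n)/n$ with $\chi_n\ge n^{-1/3+\delta}$. His proof grows subcomponents from a branching process and joins them by means of a boundary estimate of Aldous \cite{Aldous} that holds for general Cayley graphs. Jin and Reidys \cite{JR} treated Cayley graphs generated by transpositions in the same way, and speculated that the critical probability is determined by the number of generators. This raises two questions. In which symmetric graphs of degree $d$ does the giant component appear at $1/d$? What determines the giant component in the others?

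For growing degree, the known results concern particular families, such as cubes \cite{DK} and Hamming tori \cite{Sivakoff}, or assume that all sets expand and that small sets expand almost perfectly \cite{DKM}. For bounded degree there is a general theory. The critical probability of infinite transitive graphs that are not one-dimensional is local, by Easo and Hutchcroft \cite{EH2} for edges and by Tran and Nguyen \cite{TN} for vertices. Easo \cite{Easo} proved a finite analogue for edges, for graphs that are not too close to a cycle, and supercritical sharpness was established in \cite{DERST}. The constants of this theory depend on the degree, so it says nothing about sequences such as the $n$-cubes. The uniqueness theorem of \cite{EH1} allows unbounded degree, but it concerns edges and assumes that a giant component exists. In this paper we prove locality for random induced subgraphs uniformly in the degree.

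Let $G_n=(V_n,E_n)$ be finite, connected and vertex-transitive, of degree $d_n$, and put $N_n=|V_n|/d_n$. Let $q_n$ be the number of four-cycles through a vertex. The subgraph induced by selecting vertices independently with probability $\lambda_n$ is denoted by $\Gamma_n$, and its two largest components by $C_n^{(1)}$ and $C_n^{(2)}$. Let $\theta_n(\lambda,k)$ be the probability that a vertex, given that it is selected, lies in a component with at least $k$ vertices. We call $(\lambda_n)$ \emph{locally supercritical} if $\lambda_nd_n$ is bounded, $\limsup\lambda_n<1$ and
\[
\inf_k\,\liminf_{n\to\infty}\,\theta_n((1-\epsilon)\lambda_n,k)>0\qquad\text{for some }\epsilon>0 .
\]
Let $\alpha(\epsilon)$ be the survival probability of the Poisson branching process with mean $1+\epsilon$.

\medskip
\noindent{\bf Theorem.} {\it Suppose $N_n\to\infty$.
\begin{enumerate}
\item Let the $G_n$ be edge-transitive or of bounded degree, and let
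\begin{equation}\label{E:diam}
\diam(G_n)=o(N_n/\log N_n).
\end{equation}
If $(\lambda_n)$ is locally supercritical and $\theta=\lim_k\lim_n\theta_n(\lambda_n,k)$ exists, then a.s.
\[
|C_n^{(1)}|\sim\theta\,\lambda_n|V_n|\qquad\text{and}\qquad |C_n^{(2)}|=O((\log N_n)^{26}).
\]
\item Let the $G_n$ be edge-transitive with $d_n\to\infty$. There is a.s.\ a giant component at $\lambda_n=(1+\epsilon)/d_n$ for every $\epsilon>0$ if and only if $q_n=o(d_n^3)$ and eq.~\eqref{E:diam} holds. In that case $|C_n^{(1)}|\sim\alpha(\epsilon)\lambda_n|V_n|$ a.s.
\item For arbitrary vertex-transitive $G_n$ the conclusion of {\rm(1)} holds, with $1/\sigma$ in place of $26$, if there are $a,\sigma\in(0,1]$ and $L_n\to\infty$ such that
\begin{equation}\label{E:star}
e(A,V_n\setminus A)\ge d_n^2\,\min\Big\{a\frac{|A|}{d_n},\ a\Big(\frac{|A|}{d_n}\Big)^{\sigma},\ L_n\log N_n\Big\}
\end{equation}
whenever $|A|\le|V_n|/2$. For locally supercritical $(\lambda_n)$, this condition holds with $\sigma=1$ if and only if there is a.s.\ a giant component and, for some $c>0$ and each large constant $u$, eventually $\Pb(|C_n^{(2)}|\ge u\log N_n)\le N_n^{-cu}$.
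\end{enumerate}}
\medskip

The limit $\theta$ always exists along a subsequence. Parts (1) and (2) cover all Cayley graphs generated by a conjugacy class. Part (3) yields the threshold $1/d_n$ for all Cayley graphs with minimal generating sets of growing size and diameter $o(|V_n|/(d_n^2\log|V_n|))$, see Corollary~\ref{C:minimal}. For bounded degree, eq.~\eqref{E:diam} is the condition proposed by Alon, Benjamini and Stacey \cite{ABS} for edge percolation. The positive statements follow from Theorem~\ref{T:criterion}, which assumes no symmetry. We keep $\lambda_n$ a fixed factor above the local threshold, so our results do not contain the case $\chi_n\to0$ of \cite{Reidys}. The exponent $26$ has not been optimized.

The central step is Lemma~\ref{L:explore}. It builds on the exploration of Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{DERST}. Following the use of seeds in \cite{GM}, they find a fully open ball midway between two sets in an independent layer, reveal its component, and sprinkle where this component touches the earlier ones. For vertex selection in unbounded degree, fully selected balls are too rare, and one unselected vertex can touch arbitrarily many components. We replace balls by weighted families of connected sets, whose supply is controlled by a likelihood estimate (Lemma~\ref{L:supply}), and we charge repeated touches to the edges leading into the unexplored region. We also keep failed attempts as targets for later steps, which makes the error probability exponentially small. Lemma~\ref{L:tail} uses the cluster repulsion argument of Hutchcroft \cite{Hutchcroft}. The final step is the splitting argument of \cite{AKS}, with splits counted by the size of their cuts as in Karger's work \cite{Karger}.

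\subsection{Notation and terminology}
Graphs are finite and simple unless stated otherwise, and their vertices carry a fixed linear order. A vertex set is identified with the subgraph it induces. For disjoint sets, $e(A,A')$ is the number of edges between them. We write $\B(A)$ for the set of vertices at distance at most one from $A$. For $S,\omega\subset V$ let $C_\omega(S)$, or $C(S)$, be the set of vertices connected to $S$ in $\omega\cup S$. An event holds a.s.\ if its probability tends to one, and ``$\sim$ a.s.'' means that the ratio tends to one in probability. A giant component is one with at least $\kappa\lambda_n|V_n|$ vertices, for some fixed $\kappa>0$.

We use the Harris and BK inequalities \cite{Grimmett} and two further standard bounds. Let $\omega$ contain each vertex independently with probability $\pi$. The Efron--Stein inequality is
\begin{equation}\label{E:ES}
\operatorname{Var}g(\omega)\le\pi(1-\pi)\sum_y\Ex\big[(g(\omega\cup\{y\})-g(\omega\setminus\{y\}))^2\big].
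\end{equation}
If $Z$ counts the members of a family $\cF$ contained in $\omega$, then Janson's inequality \cite[Theorem 2.14]{JLR} gives
\begin{equation}\label{E:janson}
\Pb(Z\le\mu/2)\le e^{-\mu^2/(8\bar\mu)},\qquad \mu=\Ex Z,\quad
\bar\mu=\sum_{F,F'\in\cF,\ F\cap F'\ne\varnothing}\pi^{|F\cup F'|}.
\end{equation}

\section{Preliminaries}

Let $G=(V,E)$ have maximum degree $\Delta$. Fix $\nu>0$ and $D\ge1$ with $\nu(\Delta+1)\le D$. An \emph{$s$-random} set contains each vertex independently with probability $1-e^{-s\nu}\le s\nu$, and $\Pb_s$ is its law. The union of independent $s$-random and $s'$-random sets is $(s+s')$-random. We measure sets by
\[
\|A\|=\nu|A|,\qquad \vol(A)=\|\B(A)\|\le D|A|,\qquad \partial(A)=\nu^2e(A,V\setminus A),
\]
and we put $M=\|V\|$ and
\[
\Phi(v)=\min\{\partial(A)\mid \|A\|\ge v,\ \|V\setminus A\|\ge v\},\qquad\min\varnothing=\infty .
\]

The \emph{search} from a set $S$ starts with $S_0=S$. It repeatedly queries the smallest unqueried vertex of $\B(S_i)\setminus S$, and if this vertex is selected, adds it to form $S_{i+1}$. Thus $S_i$ exists exactly when $|C(S)\setminus S|\ge i$. When $S_i$ is reached, only vertices of $\B(S_i)$ have been queried.

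\begin{lemma}\label{L:search}
Suppose vertices are selected independently with probabilities at most $2\nu$. The probability that $S_i$ is reached within $i/(8\nu)$ queries is at most $e^{-i/3}$. In particular, $\Pb(S_i\text{ exists and }\vol(S_i)\le i/8)\le e^{-i/3}$.
\end{lemma}
\begin{proof}
The probability of $i$ positive answers among these queries is at most $(i/4)^i/i!\le(e/4)^i$.
\end{proof}

The \emph{weight} of a family $\cF$ of vertex sets is $\sum_{F\in\cF}\nu^{|F|}$. For an integer $r\ge1$ and $0<\eta\le1$ put
\[
\Lambda=\Lambda(r,\eta)=(8rD/\eta)^{2r},\qquad \delta(\eta)=\exp(-10^8D^2/\eta).
\]
For every set $S$ with $|S|\le2r$ we have
\begin{equation}\label{E:count}
\sum_{F}\nu^{|F\setminus S|}\le 2^{2r}\sum_{j<2r}(2r\Delta\nu)^j\le\Lambda ,
\end{equation}
where $F$ runs over the connected sets of size at most $2r$ that meet $S$. Indeed, one chooses $F\cap S$ and then adds the other vertices one at a time, each adjacent to an earlier one. In particular, the connected sets of size at most $2r$ through a given vertex have weight at most $\nu\Lambda$.

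An \emph{$(s,r,k,\delta)$-seed} is a connected set $F$ with $|F|\le r$ and $\Pb_s(|C(F)|<k)\le\delta$. We say that $\Hy(s,r,k,\delta)$ holds if, for every vertex $x$, the seeds containing $x$ have weight at least $4^{-r}\nu$. This property persists when $s$, $r$ or $\delta$ is increased or $k$ is decreased.

\begin{lemma}\label{L:seeds}
Let $r\le k$ and suppose that every vertex $x$ satisfies
\[
\Pb_1(|C(x)|\ge k)\ge\theta,\qquad \Pb_1(r\le|C(x)|<k)\le\delta\theta/2 .
\]
Then $\Hy(1,r',k,\delta)$ holds for every $r'\ge r$ with $4^{-r'}\le\theta/2$.
\end{lemma}
\begin{proof}
Search from $x$ until a set $F$ of $r$ vertices is reached. At this time the queried vertices outside $F$ are unselected and the unqueried ones are independent. Hence the conditional probability of $|C(x)|<k$ is at least $\Pb_1(|C(F)|<k)$. It follows that $F$ exists and fails to be a seed with probability at most $\theta/2$. So $F$ is a seed with probability at least $\theta/2$, and any given set occurs with probability at most $\nu^{r-1}$.
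\end{proof}

We shall draw seeds from one random set $\xi$, asking each time for a seed whose location depends on the previous ones. The next lemma shows that $\xi$ does not run out.

\begin{lemma}\label{L:supply}
Let $\xi$ be $\eta$-random and $t\ge1$. Suppose a deterministic rule assigns to each sequence $(F_1,\dots,F_i)$, $0\le i<t$, either the instruction to stop, or a family of connected sets of size at most $2r$ that are disjoint from $F_1\cup\dots\cup F_i$ and have total weight at least $16\Lambda^2t$. Let $Z_i$ be the number of members of this family contained in $\xi$, and let $\mu_i$ be its unconditional mean. If $Z_i\ge\mu_i/2$, choose $F_{i+1}$ uniformly among these members. Otherwise the process \emph{starves}. Then the process starves with probability at most $e^{-t}$.
\end{lemma}
\begin{proof}
Put $\pi=1-e^{-\eta\nu}$, so that $\eta\nu/(2D)\le\pi\le\nu$. Fix a sequence $(F_1,\dots,F_i)$ allowed by the rule. We have $\mu_i\ge16\Lambda t$, and $\bar\mu_i\le\Lambda\mu_i$ by eq.~\eqref{E:count}. Hence $\Pb(Z_i<\mu_i/2)\le e^{-2t}$ by eq.~\eqref{E:janson}. This event and the events $F_l\subset\xi$ depend on disjoint sets of vertices. Therefore the probability of choosing this sequence and then starving is at most
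\[
e^{-2t}\prod_{l=1}^{i}\frac{2\pi^{|F_l|}}{\mu_{l-1}} .
\]
Summing over $F_i$, then over $F_{i-1}$, and so on, gives at most $2^ie^{-2t}$. Now sum over $i<t$.
\end{proof}

We close this section with the comparison to the Poisson branching process.

\begin{lemma}\label{L:branching}
Let $G_n$ be vertex-transitive with $d_n\to\infty$, and $\lambda_n=(1+\epsilon)/d_n$. Then $\lim_k\limsup_n\theta_n(\lambda_n,k)\le\alpha(\epsilon)$. If $q_n=o(d_n^3)$, then $\lim_k\lim_n\theta_n(\lambda_n,k)=\alpha(\epsilon)$.
\end{lemma}
\begin{proof}
We drop the index $n$ and explore $C(o)$ breadth first. A vertex $x$ has $\mathrm{Bin}(d',\lambda)$ children, where $d'\le d$ is the number of its unexamined neighbors. This gives the first assertion. Moreover $d-d'$ is at most one plus the sum of the codegrees of $x$ with the earlier vertices. So it suffices to show that, for fixed $k$, the sum of the codegrees over pairs among the first $k$ vertices has mean $o(d)$.

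Let $P$ be the transition matrix of simple random walk. Counting closed walks gives $\|P(w,\cdot)\|_2^2=1/d$ and $\|P^2(w,\cdot)\|_2^2\le(2q+2d^2)/d^4=o(1/d)$. A pair $x\ne y$ in the exploration tree determines selected paths from $o$ to a vertex $w$ and from $w$ to $x$ and to $y$. They meet only at $w$ and have lengths $i,j,j'\le k$ with $j+j'\ge1$. The expected contribution of given lengths is at most
\[
(\lambda d)^{i+j+j'}\,d^2\,\big\langle P^{j+1}(w,\cdot),P^{j'+1}(w,\cdot)\big\rangle
\le(\lambda d)^{3k}d^2\,\|P^2(w,\cdot)\|_2\,\|P(w,\cdot)\|_2=o(d).\qedhere
\]
\end{proof}

\section{Small subcomponents}

Part (a) of the following lemma enlarges a subcomponent, and part (b) joins the two sides of a split.

\begin{lemma}\label{L:explore}
Suppose $1\le s\le 2-2\eta$, $k\ge8r$, and $\Hy(s,r,k,\delta(\eta))$ holds. Let $X_0,Y_0\subset V$. Let $\omega$ be an $s$-random subset of $V\setminus\B(X_0\cup Y_0)$, let $\xi,\zeta$ be $\eta$-random subsets of $V$, all independent, and put $\omega^*=\omega\cup\xi\cup\zeta$. Let $t\ge1$ be an integer.
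\begin{enumerate}
\item[(a)] If $Y_0=\varnothing$ and $v=\vol(X_0)$ satisfies $\Phi(v)\ge\Lambda^5t$ and $\Lambda^5k(v+tk)\le M$, then
\[
\Pb\big(\vol(C_{\omega^*}(X_0))<tk/16\big)\le3e^{-t/200}.
\]
\item[(b)] Suppose $Z\subset\B(X_0)$ and $Z'\subset\B(Y_0)$ are disjoint, and $\partial(A)\ge\Lambda^5t$ whenever $Z\subset A\subset V\setminus Z'$. Then with probability at least $1-2e^{-t/200}$, either $X_0$ is connected to $Y_0$ in $\omega^*\cup X_0\cup Y_0$, or some $F\subset\xi$ with $|F|\le2r$ has $|C_\omega(F)|\ge k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\gamma=1/100$, $\tau=5/\eta$ and $\tau'=20D(\tau+D)\le120D^2/\eta$. In case (a) put $Z=\B(X_0)$ and $Z'=\varnothing$.

We run a process of at most $t$ steps. Its state consists of a set $X\supset X_0$, a list of connected subsets of $\omega^*$ called \emph{islands}, and a set $W$ of \emph{tested} vertices. Let $Y$ be the union of $Y_0$ and the islands, and let $R=\B(X\cup Y)$. Initially $X=X_0$, there are no islands, and $W=\varnothing$. At all times $X\subset C_{\omega^*}(X_0)$ and $W\subset R$, the set $\omega$ has been examined only in $R$, and $\zeta$ only in $W$.

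Given the state and a connected set $F$, write $C=C_{\omega\setminus R}(F)$ and
\[
J_X=(\B(C)\cap\B(X))\setminus W,\quad J_Y=(\B(C)\cap\B(Y))\setminus W,\quad
\psi=\nu^2e(W,\B(C)\setminus R).
\]
Consider the events
\begin{align*}
E_X(F)&=\{F\cap\B(X)\ne\varnothing\ \text{ or }\ \|J_X\|\ge\tau\},\\
E_Y(F)&=\{F\cap\B(Y)\ne\varnothing\ \text{ or }\ \|J_Y\|\ge\tau\ \text{ or }\ \psi\ge\tau'\ \text{ or }\ |C|\ge k\}.
\end{align*}
Both are increasing in $\omega\setminus R$ and in $F$.

In a step we choose a connected $F\subset\xi$, by a rule given below, and reveal $C$. For each of $J_X,J_Y$ that has at least $\tau/\nu$ vertices, we test whether its $\lceil\tau/\nu\rceil$ smallest vertices include a vertex of $\zeta$, and we add these vertices to $W$. The step is \emph{good} if $E_X(F)$ and $E_Y(F)$ occur and every test made is positive. After any other step $C$ becomes a new island. After a good step $C$ is joined to $X$ in $\omega^*\cup X_0$, and we add it to $X$. If one of the first two alternatives of $E_Y(F)$ occurred in a good step, then $C$ is also joined to $Y_0$ or to an island. If it is joined to $Y_0$ we stop. Otherwise we move one such island from the list into $X$. In case (a) we also stop once $|X\setminus X_0|\ge tk/2$. Note that always
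\begin{equation}\label{E:W}
\|W\|\le2(\tau+D)t .
\end{equation}
Call a set $F$ \emph{spoiled} if $\|\B(F)\cap W\|>1$. In the following claims the state is fixed, and probabilities refer to the $s$-random subset $\omega\setminus R$ of $V\setminus R$.

\smallskip\noindent
{\it Claim 1. If $F$ is an unspoiled seed, then $\Pb(E_X(F)^c)\,\Pb(E_Y(F)^c)\le\gamma^2/2$.}

By the Harris inequality it suffices to bound the probability that both events fail. If they do, then $F\cap R=\varnothing$, $|C|<k$, $\psi<\tau'$ and
\[
\|\B(C)\cap R\|\le2\tau+1+Q,\qquad\text{where } Q=\sum_{y\in C\setminus F}\nu\,e(y,W).
\]
Run the search from $F$ in $V\setminus R$ and charge $\nu^2e(y,W)$ for querying $y$. The total charge is at most $\psi$, and the expected contribution of a query to $Q$ is at most twice its charge. If we stop just before the charge would reach $\tau'$, the part of $Q$ collected so far has mean at most $2\tau'$. By Markov's inequality,
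\[
\Pb(\psi<\tau',\ Q>8\tau'/\gamma^2)\le\gamma^2/4 .
\]
Put $\tau''=2\tau+1+8\tau'/\gamma^2\le10^7D^2/\eta$. Complete $\omega\setminus R$ to an $s$-random subset of $V$ by an independent subset of $R$. With conditional probability at least $e^{-2\|\B(C)\cap R\|}$ the latter misses $\B(C)$, and then $C$ is the whole set $C(F)$ of the completed configuration. Since $F$ is a seed,
\[
\Pb(|C|<k,\ \|\B(C)\cap R\|\le\tau'')\le\delta(\eta)e^{2\tau''}\le\gamma^2/4 .
\]
This proves Claim 1.

A seed has \emph{type $X$} if it is spoiled or $\Pb(E_X(F)^c)\le\gamma/2$. It has \emph{type $Y$} if it is spoiled or $\Pb(E_Y(F)^c)\le\gamma$. By Claim 1 every seed has at least one type. Let
\[
A=Z\cup\{x\mid\text{the seeds of type $Y$ through $x$ have weight less than }4^{-r}\nu/2\}.
\]
Every seed meeting $Z$ has type $X$, and every seed meeting $Z'$ has type $Y$. Hence $A\cap Z'=\varnothing$, and the seeds of type $X$ through any vertex of $A$ have weight at least $4^{-r}\nu/2$.

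\smallskip\noindent
{\it Claim 2. Until the process stops, $\partial(A)\ge\Lambda^5t$.}

In case (b) this is the hypothesis. In case (a) we have $\|A\|\ge v$, so it suffices to show that $\|A\|\le M/2$. For $x\notin R$ let
\[
g(x)=\Ex\big[\,\|\B(C_{\omega\setminus R}(x))\cap\B(X)\|\,;\ |C_{\omega\setminus R}(x)|<k\big].
\]
Put $\pi=1-e^{-s\nu}$. Then $\pi\sum_xg(x)$ is the mean of $\sum_K|K|\,\|\B(K)\cap\B(X)\|$, taken over the components $K$ of $\omega\setminus R$ with $|K|<k$. A vertex of $\B(X)$ is adjacent to at most $\Delta\pi$ components on average, so $\sum_xg(x)\le k\Delta\vol(X)$.

Let $F$ be a seed that does not have type $Y$. It misses $\B(Y)$, and $E_X(F)\setminus E_Y(F)$ has probability at least $\gamma/2$. If $F$ also misses $\B(X)$, then on this event $|C|<k$ and $\|\B(C)\cap\B(X)\|\ge1$. As $C=\bigcup_{x\in F}C_{\omega\setminus R}(x)$, we get $\sum_{x\in F}g(x)\ge\gamma/2$. By eq.~\eqref{E:count}, the seeds not of type $Y$ therefore have weight at most
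\[
\Lambda\vol(X)+200\,\nu\Lambda\sum_xg(x)\le201D\Lambda k\vol(X).
\]
Each vertex of $A\setminus Z$ lies in such seeds of weight at least $4^{-r}\nu/2$, and $\vol(X)\le v+Dtk$. Hence
\[
\|A\|\le v+2r4^r\cdot201D\Lambda k(v+Dtk)\le\tfrac12\Lambda^5k(v+tk)\le M/2,
\]
which proves Claim 2.

\smallskip\noindent
{\it Claim 3. There is a family of weight at least $16\Lambda^2t$ of connected sets $F$, of size at most $2r$ and disjoint from the sets chosen earlier, with $\Pb(E_X(F)\cap E_Y(F))\ge1-2\gamma$.}

Form all unions $F'\cup F''$, where $xy$ is an edge with $x\in A$ and $y\notin A$, $F'\ni x$ is a seed of type $X$, and $F''\ni y$ is a seed of type $Y$. A given union arises in at most $4r^29^r$ ways, and $\nu^{|F'|+|F''|}\le D^r\nu^{|F'\cup F''|}$. So the unions have weight at least
\[
\frac{\partial(A)}{16r^2(144D)^r}\ge\Lambda^3t .
\]
By eqs.~\eqref{E:count} and \eqref{E:W}, the spoiled unions have weight at most
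\[
\nu\Lambda\sum_x\|\B(x)\cap W\|\le D\Lambda\|W\|\le\Lambda^2t .
\]
Those that meet an earlier set have weight at most $2rt\nu\Lambda\le\Lambda^2t$. Discard both kinds. In each remaining union both seeds are unspoiled, and Claim 3 follows because $\Lambda\ge64$.

\smallskip
We choose $F$ from this family as in Lemma~\ref{L:supply}. Given $\omega$ and $\zeta$ the rule is deterministic, so the process starves with probability at most $e^{-t}$. Now condition instead on $\xi$ and on the randomness used in the choices. Given the past, a step fails to be good with probability at most $2\gamma+2e^{-\eta\tau}\le0.04$. By Hoeffding's inequality, more than $t/10$ steps fail with probability at most $e^{-t/200}$.

Suppose that the process makes $t$ steps without reaching $Y_0$ and that at most $t/10$ of them fail. Then at most $t/10$ islands are created, so at most $t/10$ steps move an island into $X$. An edge is counted by $\psi$ in at most one step, because its end outside $R$ then enters $R$. The values of $\psi$ therefore sum to at most $D\|W\|\le\tau't/10$, so at most $t/10$ steps have $\psi\ge\tau'$. This leaves at least $7t/10$ good steps with $|C|\ge k$, which proves (b).

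In case (a), the sets $C\setminus F$ of these steps are disjoint from each other and from $X_0$, so $|X\setminus X_0|\ge\frac7{10}t(k-2r)\ge tk/2$. Lemma~\ref{L:search}, applied to $\omega^*$, converts this into the stated bound on the volume.
\end{proof}

For the remainder of this section, and in Lemma~\ref{L:merge}, we fix $D\ge1$, an integer $r\ge1$ and $\epsilon,\theta,a,\sigma\in(0,1]$. Constants depend only on these six numbers, and $c$ denotes a positive constant that may decrease from line to line. We put $\eta=\epsilon/10$ and assume
\begin{gather}
\Phi(v)\ge\min\{av^\sigma,L\log M\}\quad\text{for all }v\ge1,\label{E:iso}\\
\Pb_1(|C(x)|\ge k)\ge\theta,\quad\Pb_1(r\le|C(x)|<k)\le\delta(\eta)\theta/2\quad\text{for all }x\in V.\label{E:local}
\end{gather}
Here $k$ is a large constant, $L$ is at least a large constant, and $M$ is large in terms of $L$. We put
\[
k_*=(\log M)^{20/\sigma},\qquad m=\lceil(\log M)^{2/\sigma}\rceil ,
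\]
so that $k_*$ has order $m^{10}$. We first pass from subcomponents of constant size to subcomponents of size about $k_*$.

\begin{lemma}\label{L:poly}
There is a constant $r_*$ such that $\Hy(1+3\eta,r_*,k_*/D,\delta(\eta))$ holds. Moreover $\Pb_{1+3\eta}(|C(x)|\ge k_*/D)\ge\theta/2$ for all $x$.
\end{lemma}
\begin{proof}
Put $\beta=\sigma/100$. By eq.~\eqref{E:iso}, $\Phi(v)\ge v^{5\beta}$ for $v_*\le v\le k_*$, if $v_*$ is a large constant. We choose $v_*$ before $k$. Define
\begin{gather*}
k_0=k/9,\qquad k_{j+1}=k_j^{1+\beta},\qquad r_j=\lceil(\log k_j)^{1/2}\rceil,\\
\eta_j=r_j^{-\beta/2},\qquad s_0=1+2\eta,\qquad s_{j+1}=s_j+2\eta_j .
\end{gather*}
Since $\log k_j$ grows geometrically, $s_j\le1+3\eta$ for all $j$ when $k$ is large. We prove by induction, up to the first $j$ with $k_j\ge k_*$, that
\begin{align}
\Pb_{s_j}(\vol(C(x))\ge k_j)&\ge(1+2^{-j-1})\,\theta/2&&\text{for all }x,\label{E:ind1}\\
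\Pb_{s_j}(\vol(C(S))<k_j)&\le(2-2^{-j})\,e^{-\vol(S)^\beta}&&\text{if }\vol(S)\ge v_*.\label{E:ind2}
\end{align}

For $j=0$, eq.~\eqref{E:ind1} follows from eq.~\eqref{E:local} and Lemma~\ref{L:search}. In eq.~\eqref{E:ind2} we may assume $v=\vol(S)<k_0$. Lemma~\ref{L:seeds} gives $\Hy(1,r',k,\delta(\eta))$ with $r'$ depending only on $r$ and $\theta$. Apply Lemma~\ref{L:explore}(a) with $X_0=S$ and $t=\lceil v^{2\beta}\rceil$. For large $v_*$ we have $\Lambda(r',\eta)^5t\le v^{5\beta}$, $tk/16\ge k_0$ and $3e^{-t/200}\le e^{-v^\beta}$, as required. Here and in later applications the condition $\Lambda^5k(v+tk)\le M$ holds because its left side is bounded by a power of $\log M$.

\smallskip\noindent
{\it Claim. Suppose eqs.~\eqref{E:ind1} and \eqref{E:ind2} hold for $j$. If the integer $\rho\le k_j/D$ is large in terms of $v_*$ and $\theta$, then $\Hy(s_j,\rho,k_j/D,2e^{-(\rho/9)^\beta})$ holds.}

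By eq.~\eqref{E:ind2}, every connected set of $\rho$ vertices and volume at least $\rho/9$ is a seed. By eq.~\eqref{E:ind1} and Lemma~\ref{L:search}, the search from $x$ reaches such a set with probability at least $\theta/4$. It reaches a given one with probability at most $(2\nu)^{\rho-1}$. So the seeds through $x$ have weight at least $2^{-\rho}\theta\nu/2\ge4^{-\rho}\nu$, which proves the Claim.

\smallskip
Let $k_j<k_*$. For large $k$ the Claim gives $\Hy(s_j,r_j,k_j/D,\delta(\eta_j))$. Put $t_j=\lceil k_j^{3\beta}\rceil$. As $\log\Lambda(r_j,\eta_j)=O(r_j\log r_j)$, we have $\Lambda(r_j,\eta_j)^5t_j\le k_j^{5\beta}\le\Phi(k_j)$. Take any set $S$ and reveal $X_0=C(S)$ in an $s_j$-random set. Outside $\B(X_0)$ this set is still $s_j$-random. If $k_j\le\vol(X_0)<k_{j+1}$, we apply Lemma~\ref{L:explore}(a). Since $t_jk_j/(16D)\ge k_{j+1}$, we obtain
\[
\Pb_{s_{j+1}}(\vol(C(S))<k_{j+1})\le\Pb_{s_j}(\vol(C(S))<k_j)+3e^{-t_j/200}.
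\]
For large $k$ the last term is at most $2^{-j-3}\theta\exp(-k_{j+1}^\beta)$. This yields eq.~\eqref{E:ind1} for $j+1$, and also eq.~\eqref{E:ind2}, which is trivial unless $\vol(S)<k_{j+1}$.

At the first $j$ with $k_j\ge k_*$, apply the Claim with a constant $\rho=r_*$ so large that $2e^{-(r_*/9)^\beta}\le\delta(\eta)$.
\end{proof}

From now on $\Lambda=\Lambda(r_*,\eta)$, which is a constant. A component is \emph{large} if it has at least $m^2$ vertices. Let $\omega_1$ be $(1+5\eta)$-random and let $\cL$ be the union of its large components.

\begin{lemma}\label{L:tail}
Let $\omega=\omega_1\cup\zeta$, where $\zeta$ is an independent $\eta'$-random set and $\eta\le\eta'\le5\eta$. Let $T_i$ be the number of vertices in components of $\omega$ that have at least $i$ vertices and miss $\cL$. Then for all $i\ge1$,
\[
\Ex T_i\le c^{-1}Me^{-ci^\sigma}+M^{-cL}.
\]
\end{lemma}
\begin{proof}
Put $t=\lfloor\min\{a(i/9)^\sigma,L\log M\}/\Lambda^5\rfloor$. Since $\Ex T_i\le2M$, $T_i$ decreases in $i$, and $m^\sigma\ge(\log M)^2$, we may assume $9\le i\le m$ and $t\ge1$.

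\smallskip\noindent
{\it Claim. Let $|S|=i$ and $\vol(S)\ge i/9$. Let $J$ be the set of vertices of $\B(S)$ adjacent to a large component of $\omega_1\setminus\B(S)$. Then $\Pb(\|J\|<t/1000)\le6e^{-t/500}$.}

The set $J$ is an increasing function of $\omega_1\setminus\B(S)$. Hence the event
\[
\mathcal D=\{\|J\|<t/1000,\ \omega_1\cap J=\varnothing\}
\]
is decreasing, and $\Pb(\mathcal D)\ge e^{-t/500}\,\Pb(\|J\|<t/1000)$. Let $H$ count the pairs $(y,z)$ with $y\in\omega_1\cap\B(S)$ and $z\in\omega_1\cap\B(y)$. Then $\Ex H\le6D^2m\le m^2/2$, so $\Pb(\mathcal D,\,H\le m^2)\ge\Pb(\mathcal D)/2$ by the inequalities of Harris and Markov. On this event no large component of $\omega_1\setminus\B(S)$ is joined to $S$, so
\[
\vol(C_{\omega_1}(S))\le D(m+m^4)<k_*/(16D).
\]
By Lemmas~\ref{L:poly} and \ref{L:explore}(a), this has probability at most $3e^{-t/200}$. The Claim follows.

\smallskip
Fix $x$ and let $\mathcal E$ be the event that $C_\omega(x)$ has at least $i$ vertices and misses $\cL$. Search in $\omega$ from $x$ until a set $S$ of $i$ vertices is reached. This reveals nothing outside $\B(S)$, and $J\subset\B(C_\omega(x))\cap\B(\cL)$. By Lemma~\ref{L:search} and the Claim,
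\[
\Pb\big(|C_\omega(x)|\ge i,\ \|\B(C_\omega(x))\cap\B(\cL)\|<t/1000\big)\le e^{-(i-1)/3}+6e^{-t/500}.
\]
Next condition on $\omega_1$ and on $\zeta\setminus\B(\cL)$. This determines $C'=C_{\omega\setminus\B(\cL)}(x)$. If $C_\omega(x)$ misses $\cL$, then it equals $C'$, and $\zeta$ misses $\B(C')\cap\B(\cL)$. Consequently
\[
\Pb(\mathcal E)\le e^{-(i-1)/3}+6e^{-t/500}+e^{-\eta t/1000}.
\]
Removing $x$ from $\omega_1$ and $\zeta$ preserves $\mathcal E$, so $\Pb(x\in\omega,\,\mathcal E)\le2\nu\,\Pb(\mathcal E)$. Summing over $x$ proves the lemma.
\end{proof}

\section{Edge boundary and splits}

We now join the large components to each other. To count their splits we use the theorem of Lov\'asz \cite{Lovasz} and Cherkassky \cite{Cherkassky}. It concerns a multigraph with even degrees and a set $Q$ of its vertices. The maximal number of edge-disjoint paths with distinct ends in $Q$ is $\frac12\sum_{z\in Q}\ell_z$, where $\ell_z$ is the least size of an edge cut separating $z$ from $Q\setminus\{z\}$.

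\begin{lemma}\label{L:splits}
Let $Z_1,\dots,Z_p\subset V$ be disjoint and nonempty. For a nonempty proper subset $I$ of $\{1,\dots,p\}$, let $f(I)$ be the least value of $\partial(A)$ over sets $A$ that contain $Z_i$ for $i\in I$ and miss $Z_i$ for $i\notin I$. If $f\ge w>0$, then for every integer $j\ge1$ at most $(p+1)^{4j}$ sets $I$ satisfy $f(I)<jw$.
\end{lemma}
\begin{proof}
Contract each $Z_i$ to a vertex $i$ and double all edges. Every cut separating two contracted vertices has at least $2w/\nu^2$ edges. Suppose that the family $\{I\mid f(I)<jw\}$ shatters a set $Q$ with $|Q|\ge2$. There are at least $|Q|w/\nu^2$ edge-disjoint paths with distinct ends in $Q$, and by averaging some $Q'\subset Q$ separates the ends of at least half of them. Take $I$ in the family with $I\cap Q=Q'$. Then $2f(I)\ge|Q|w/2$, so $|Q|<4j$. The bound follows from the Sauer--Shelah lemma.
\end{proof}

\begin{lemma}\label{L:merge}
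Assume eqs.~\eqref{E:iso} and \eqref{E:local}. Let $\omega_2$ be $(1+6\eta)$-random, let $U$ be the union of its large components, and let $\xi,\zeta$ be independent $\eta$-random sets. With probability at least $1-M^{-cL}$, at most one component of $\omega_2\cup\xi\cup\zeta$ meets $U$.
\end{lemma}
\begin{proof}
{\it Claim 1. With probability at least $1-2Me^{-m/3}$, there are disjoint sets $Z_K\subset\B(K)$ with $\|Z_K\|\ge m/8$, one for each large component $K$.}

Order all components by their smallest vertices, and obtain $Z_K$ from $\B(K)$ by removing $\B(K')$ for all earlier $K'$. Fix $x$. Reveal the vertices smaller than $x$ and the components that contain them. If $x$ is the smallest vertex of a component $K$, then $x$ is unrevealed and selected, $K$ is found by a search among the unrevealed vertices, and all vertices queried in this search lie in $Z_K$. By Lemma~\ref{L:search}, this happens with $K$ large and $\|Z_K\|<m/8$ with probability at most $2\nu e^{-m/3}$. Summing over $x$ proves Claim 1.

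\smallskip\noindent
{\it Claim 2. The set $\omega_2\setminus\B(U)$ can be coupled with a set $\omega$ that, given $U$, is a $(1+6\eta)$-random subset of $V\setminus\B(U)$, so that the two differ with probability at most $M^{-cL}$.}

Let $\Pb'$ be the law of such a set $\omega$ given $U$, and let $\mathcal A$ be the event that it has no large component. Given $U$, the law of $\omega_2\setminus\B(U)$ is $\Pb'(\,\cdot\mid\mathcal A)$. We must therefore bound the mean of $1-\Pb'(\mathcal A)$. Apply eq.~\eqref{E:ES} to the indicator of $\mathcal A$ and divide by $\Pb'(\mathcal A)$. This gives
\[
1-\Pb'(\mathcal A)\le2\nu\sum_{y\notin\B(U)}\Pb'(\omega\cup\{y\}\notin\mathcal A\mid\omega\in\mathcal A).
\]
If adding $y$ to $\omega_2\setminus\B(U)$ creates a large component, then $y$ has at least $m$ neighbors in $\omega_2$, or is adjacent to a component of $\omega_2$ with size in $[m,m^2)$. Taking $\omega_2\supset\omega_1$, such a component misses $\cL$. By Lemma~\ref{L:tail},
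\[
\Ex[1-\Pb'(\mathcal A)]\le2M(2D)^m/m!+2D\,\Ex T_m\le M^{-cL},
\]
which proves Claim 2.

\smallskip
Condition on a set $U$ for which the sets $Z_K$ of Claim 1 exist, and fix such sets. There are at most $M$ of them, and Lemma~\ref{L:splits} applies with $w=L\log M\le\Phi(m/8)$. Consider a split $I$ of the large components, with sides $X_0$ and $Y_0$. By Lemma~\ref{L:poly} we may apply Lemma~\ref{L:explore}(b) to $\omega$, with $t=\lfloor f(I)/\Lambda^5\rfloor$ and with $Z,Z'$ the unions of the $Z_K$ on the two sides. The probability that its conclusion fails for some $I$ is at most
\[
\sum_{j\ge1}(M+1)^{4(j+1)}\cdot3\exp\Big(-\frac{jL\log M}{200\Lambda^5}\Big)\le M^{-cL}.
\]
It remains to exclude the second alternative of Lemma~\ref{L:explore}(b) when $\omega=\omega_2\setminus\B(U)$. With probability at least $1-M(2D)^m/m!$, every vertex of $\xi$ has fewer than $m$ neighbors in $\omega_2$. In that case $|C_\omega(F)|\le2r_*(1+m^3)<k_*/D$ for all $F\subset\xi$ with $|F|\le2r_*$. Hence the two sides of every split are joined.
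\end{proof}

The next two lemmas derive the isoperimetric hypothesis from symmetry. Let $G$ be connected and vertex-transitive of degree $d$, and let $b(h)$ be the size of a ball of radius $h$. Placing disjoint balls at spacing $3\rho$ along a geodesic gives
\begin{equation}\label{E:balls}
b(h)\ge\frac{h}{4\rho}\,b(\rho)\qquad\text{for integers }1\le\rho\le h\le\diam(G).
\end{equation}
Slow growth is known to force a cycle-like structure \cite{DM,TT}. We need a form of this that is uniform in $d$, and it has a short proof.

\begin{lemma}\label{L:growth}
There is an absolute constant $c_0>0$ such that, for $1\le h\le\diam(G)$,
\[
b(h)\ge c_0\,h\,\min\{d\,h^{1/25},\ |V|/\diam(G)\}.
\]
\end{lemma}
\begin{proof}
{\it Claim. If $\rho\ge4$ and $b(50\rho)<60\,b(\rho)$, then no sphere about $o$ contains three vertices at mutual distances greater than $150\rho$.}

Suppose that the sphere of radius $h'$ does, and let $g_1,g_2,g_3$ be geodesics from $o$ to these vertices. Let $T$ be the last time at which two of the geodesics, say $g_1$ and $g_2$, are within distance $4\rho$. Put $z=g_1(T)$. Then $h'-T\ge73\rho$. For $i\ne j$ and $t,t'>T$ we have $\dist(g_i(t),g_j(t'))>2\rho$, since otherwise $|t-t'|\le2\rho$ and $\dist(g_i(t),g_j(t))\le4\rho$.

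For $l=1,\dots,20$ take the vertices $g_1(T+l(2\rho+1))$ and $g_2(T+l(2\rho+1))$. Take also a vertex at distance $l(2\rho+1)$ from $z$ on the walk that runs from $z$ back to $o$ along $g_1$ and then along $g_3$. A vertex of this walk is either within distance $T$ of $o$ or of the form $g_3(t')$ with $t'>T$. So the $60$ chosen vertices have mutual distances greater than $2\rho$. They lie within distance $49\rho$ of $z$, which gives $b(50\rho)\ge60\,b(\rho)$ and proves the Claim.

Let $\rho_j=4\cdot50^j$, and let $J$ be the number of $j\ge0$ with $151\rho_j\le h$. Suppose the Claim applies to one of these values $\rho=\rho_j$. Then each sphere about $o$ is covered by two balls of radius $150\rho$. Using the spheres whose radii are multiples of $\rho$, we get $|V|\le4\,b(151\rho)\diam(G)/\rho$. Now eq.~\eqref{E:balls} gives $b(h)\ge h|V|/(2416\diam(G))$. If the Claim applies to none of them, then $b(h)\ge60^Jd\ge d\,(h/604)^{26/25}$.
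\end{proof}

We call $G$ \emph{$\kappa$-balanced} if every orbit of its automorphism group on the edges contains at least $\kappa|E|$ edges. Edge-transitive graphs are $1$-balanced, and every vertex-transitive graph is $1/d$-balanced. The following averaging argument goes back to Aldous \cite{Aldous} and to Babai and Szegedy \cite{BS}.

\begin{lemma}\label{L:bound}
There is an absolute constant $c_1>0$ such that, if $G$ is $\kappa$-balanced and $1\le|A|\le|V|/2$, then
\[
e(A,V\setminus A)\ge c_1\kappa\,d^2\min\Big\{\frac{|A|}{d},\ \Big(\frac{|A|}{d}\Big)^{1/26},\ \frac{|V|}{d\,\diam(G)}\Big\}.
\]
\end{lemma}
\begin{proof}
Let $h$ be minimal with $b(h)\ge2|A|$. Join each ordered pair of vertices at distance at most $h$ by a uniformly random geodesic. The expected number of these paths through an edge is constant on orbits, and hence at most $2h\,b(h)/(\kappa d)$. At least $|A|\,b(h)/2$ of the paths run from $A$ to its complement. Therefore $e(A,V\setminus A)\ge\kappa d|A|/(4h)$. Either $h=1$, or Lemma~\ref{L:growth} applies to $b(h-1)<2|A|$. In both cases $h$ is at most an absolute constant times
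\[
\max\{1,\ (|A|/d)^{25/26},\ |A|\diam(G)/|V|\}.\qedhere
\]
\end{proof}

\section{The largest component}

We begin with the criterion for arbitrary graphs. None of its constants depends on the degree.

\begin{theorem}\label{T:criterion}
Let $D,r\ge1$ and $\epsilon,\theta,a,\sigma\in(0,1]$, and put $\eta=\epsilon/10$. There are $k>r$, $L_0$ and $c>0$ such that the following holds for $L\ge L_0$ and $M\ge M_0(L)$. Let $G$ be a graph of maximum degree $\Delta$, let $\nu(\Delta+1)\le D$ and $\nu|V|=M$, and suppose that eqs.~\eqref{E:iso} and \eqref{E:local} hold. Let $\Gamma$ be induced by a $(1+\epsilon)$-random set, and let $\Gamma_{\ge i}$ be the union of its components with at least $i$ vertices. Then for all $i\ge1$,
\[
\Pb(|C^{(2)}|\ge i)\le c^{-1}Me^{-ci^\sigma}+M^{-cL}.
\]
For $1\le i\le\log M$ we have $\Ex|\Gamma_{\ge i}|\ge\frac\theta2\,\Ex|\Gamma|$ and
\[
\Ex\,\big|\,|C^{(1)}|-\Ex|\Gamma_{\ge i}|\,\big|\le c^{-1}\big(Me^{-ci^\sigma}+i\sqrt M\big).
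\]
\end{theorem}
\begin{proof}
Build the vertex set $\omega$ of $\Gamma$ from independent layers, so that
\[
\omega_1\subset\omega_2\subset\omega_2\cup\xi\cup\zeta\subset\omega .
\]
Then $\cL\subset U$. By Lemma~\ref{L:merge}, with probability at least $1-M^{-cL}$ at most one component of $\Gamma$ meets $\cL$. On this event, $|C^{(2)}|\ge i$ implies $T_i\ge1$, so the first assertion follows from Lemma~\ref{L:tail}. The lower bound on $\Ex|\Gamma_{\ge i}|$ follows from Lemma~\ref{L:poly}.

Let $i\le\log M$. A component meeting $\cL$ has more than $i$ vertices, so on the same event $|C^{(1)}|$ and $|\Gamma_{\ge i}|$ differ by at most $T_i+i$. By the Cauchy--Schwarz inequality, the complementary event contributes at most $1$ to their expected difference. Finally, adding a vertex with $j$ selected neighbors changes $|\Gamma_{\ge i}|$ by at most $1+ij$. Hence $\operatorname{Var}|\Gamma_{\ge i}|\le22D^2i^2M$ by eq.~\eqref{E:ES}.
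\end{proof}

In a vertex-transitive graph the second condition of eq.~\eqref{E:local} can always be arranged.

\begin{theorem}\label{T:local}
Let $G_n$ be connected and vertex-transitive, let $N_n\to\infty$, and assume eq.~\eqref{E:star}. This assumption holds with $\sigma=1/26$ if the $G_n$ are $\kappa$-balanced for a fixed $\kappa>0$ and satisfy eq.~\eqref{E:diam}. If $(\lambda_n)$ is locally supercritical, then there is $c>0$ such that for every $i$,
\begin{equation}\label{E:size}
\limsup_{n\to\infty}\ \Ex\,\Big|\frac{|C_n^{(1)}|}{\lambda_n|V_n|}-\theta_n(\lambda_n,i)\Big|\le c^{-1}e^{-ci^\sigma},
\end{equation}
and for every $u\ge1/c$ and all large $n$,
\begin{equation}\label{E:second}
\Pb\big(|C_n^{(2)}|\ge(u\log N_n)^{1/\sigma}\big)\le N_n^{-cu}.
\end{equation}
In particular, $\Gamma_n$ a.s.\ has a unique giant component.
\end{theorem}
\begin{proof}
The statement about balanced graphs is Lemma~\ref{L:bound}. Take $\epsilon\in(0,1)$ as in the definition of local supercriticality, and define $\nu$ by $1-e^{-(1+\epsilon)\nu}=\lambda_n$. Then $\nu(d_n+1)\le D$ for some fixed $D$, and $1-e^{-\nu}\ge(1-\epsilon)\lambda_n$ by concavity. So there is $\theta>0$ such that $\Pb_1(|C(o)|\ge k)\ge\theta$ for each $k$ and all large $n$. This forces $\nu d_n\ge1/2$, since otherwise counting paths gives $\Ex_1|C(o)|\le2$. Hence $M$ and $\lambda_n|V_n|$ have order $N_n$. Moreover eq.~\eqref{E:star} implies eq.~\eqref{E:iso}, with $a/(4D)$ in place of $a$, for each $L$ and all large $n$.

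Let $k(r)$ be the value of $k$ given by Theorem~\ref{T:criterion}. Put $r_1=1$ and $r_{j+1}=k(r_j)$. The events $\{r_j\le|C(o)|<r_{j+1}\}$ are disjoint, so one of the first $\lceil2/(\delta(\eta)\theta)\rceil$ of them has probability at most $\delta(\eta)\theta/2$. Thus for every large $n$, Theorem~\ref{T:criterion} applies with $r$ taken from a fixed finite list. This gives eq.~\eqref{E:size} and, on taking $L\ge u$, eq.~\eqref{E:second}.
\end{proof}

Next we determine when the giant component behaves as in the $n$-cube.

\begin{theorem}\label{T:threshold}
Let $G_n$ be connected, vertex-transitive and $\kappa$-balanced for a fixed $\kappa>0$, with $d_n\to\infty$ and $N_n\to\infty$. For $\lambda_n=(1+\epsilon)/d_n$ the following are equivalent.
\begin{enumerate}
\item[(a)] For every $\epsilon>0$, $\Gamma_n$ a.s.\ has a giant component.
\item[(b)] For every $\epsilon>0$, a.s.\ $|C_n^{(1)}|\sim\alpha(\epsilon)\lambda_n|V_n|$ and $|C_n^{(2)}|\le(\log N_n)^{O(1)}$.
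\item[(c)] $q_n=o(d_n^3)$ and $\diam(G_n)=o(N_n/\log N_n)$.
\end{enumerate}
The implication from {\rm(a)} to {\rm(c)} does not require the graphs to be balanced.
\end{theorem}
\begin{proof}
Lemma~\ref{L:branching} and Theorem~\ref{T:local} show that (c) implies (b), and (b) implies (a). Suppose that (c) fails. We pass to a subsequence and drop the index $n$.

Suppose first that $q\ge\gamma d^3$ for some $\gamma>0$. For $z\ne o$ let $j_z$ be the number of common neighbors of $o$ and $z$. Then $\sum_zj_z\le d^2$ and $\sum_zj_z(j_z-1)=2q$. For $\lambda j\le2$ we have $1-(1-\lambda)^j\le\lambda j-\lambda^2j(j-1)/6$. So for small $\epsilon$,
\[
\mu:=\lambda\sum_{z\ne o}\big(1-(1-\lambda)^{j_z}\big)\le(1+\epsilon)^2-\gamma/3\le1-\gamma/4 .
\]
Let $z_0=o,z_1,\dots,z_l$ be the even-numbered vertices of a selected path. The events that $z_i$ is selected and has a selected common neighbor with $z_{i-1}$ occur disjointly. By the BK inequality, the expected numbers of vertices at distance $2l$ and $2l+1$ from $o$ within $C(o)$ are at most $\mu^l$ and $2\mu^l$. Thus $\Ex|C(o)|$ is bounded.

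Suppose next that $\diam(G)\ge\gamma N/\log N$ for some $\gamma>0$. Choose $\epsilon\le1$ with $64\alpha(\epsilon)\le\gamma/4$. By Lemma~\ref{L:branching} there is $k$ with $\theta_n(\lambda,k)\le2\alpha(\epsilon)$ for large $n$. Put $\rho=\lfloor\sqrt N\rfloor$. By eq.~\eqref{E:balls}, $b(\rho)\le4\rho d\log N/\gamma$. Hence at least half of the spheres about $o$ with radius $j\in[1,\rho]$ have at most $8d\log N/\gamma$ vertices. For such $j$, let $\mathcal D_j$ be the event that no selected vertex of the sphere lies in a component with at least $k$ vertices. By the Harris inequality,
\[
\Pb(\mathcal D_j)\ge(1-2\alpha(\epsilon)\lambda)^{8d\log N/\gamma}\ge N^{-1/4}.
\]
These events are independent for radii more than $2k$ apart, so a.s.\ one of them occurs with $j>k$. Then $C(o)$ lies in the ball of radius $\rho$, which contains $O(\sqrt N\log N)$ selected vertices on average.

In both cases $\Pb(|C(o)|\ge N^{2/3})\to0$. So the expected number of vertices in components of size at least $N^{2/3}$ is $o(N)$, and (a) fails.
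\end{proof}

For locally sparse graphs no assumption on the edge orbits is needed.

\begin{corollary}\label{C:minimal}
Let $G_n$ be connected and vertex-transitive, with $d_n\to\infty$ and $\diam(G_n)=o(|V_n|/(d_n^2\log|V_n|))$. Suppose that sets $A$ with $|A|\le d_n^{60}$ span $o(d_n|A|)$ edges, uniformly in $A$. Then statement {\rm(b)} of Theorem~\ref{T:threshold} holds. The hypothesis on small sets is satisfied by all Cayley graphs with respect to minimal generating sets.
\end{corollary}
\begin{proof}
Taking $A=V$ shows that $|V|>d^{60}$, so $N\to\infty$. If $|A|\le d^{60}$, then $e(A,V\setminus A)\ge d|A|/2$. For larger sets use Lemma~\ref{L:bound} with $\kappa=1/d$. Together these bounds give eq.~\eqref{E:star} with $\sigma=1/52$.

Fix $\gamma>0$ and let $Z$ be the set of $z\ne o$ with $j_z\ge\gamma d$. Then $|Z|\le d/\gamma$, and $Z\cup\B(o)$ spans at least $\gamma d|Z|/2$ edges. So $|Z|=o(d)$ and $2q\le\sum_zj_z^2\le(\gamma+o(1))d^3$. Hence $q=o(d^3)$, and Lemma~\ref{L:branching} and Theorem~\ref{T:local} apply.

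Finally, let $T$ be a minimal generating set, and suppose that $A$ spans an edge $\{g,gt\}$ with $t\in T$. The left cosets of $\langle T\setminus\{t\}\rangle$ divide $A$ into at least two parts. Each vertex lies on at most two edges between different parts, and each such edge has an end outside the largest part. By induction, $A$ spans at most $2|A|\log_2|A|$ edges.
\end{proof}

Our last result shows that for $\sigma=1$ the hypothesis of Theorem~\ref{T:local} is necessary. It completes the proof of the theorem stated in the introduction.

\begin{theorem}\label{T:converse}
Let $G_n$ be connected and vertex-transitive with $N_n\to\infty$, and let $(\lambda_n)$ be locally supercritical. Then eq.~\eqref{E:star} holds with $\sigma=1$ if and only if $\Gamma_n$ a.s.\ has a giant component and eq.~\eqref{E:second} holds with $\sigma=1$ and some $c>0$.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{T:local}. For the other, define $\nu$ by $1-e^{-\nu}=\lambda_n$, so that the selected set $\omega$ is $1$-random. As before, $1/2\le\nu d$ and $\nu(d+1)\le D$. We may assume that $|C^{(1)}|\ge\kappa M$ a.s., and that for each $u\ge1/c$ and all large $n$,
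\begin{equation}\label{E:tail}
\Pb(|C^{(2)}|\ge u\log M)\le M^{-cu}.
\end{equation}
Choose $H\ge1$ and then $0<a<1/4$ such that
\[
12a'/\kappa+D/H\le c/4,\qquad\text{where }a'=2a\log(1/a)+Da .
\]
Suppose that eq.~\eqref{E:star} fails for $\sigma=1$. Then there is a fixed $L$ such that, along a subsequence, some set $A$ has $\|A\|\le M/2$ and $\partial(A)<\min\{a\|A\|,L\log M\}$. Since $a<1/4$, we have $|A|\ge d/2$. Fix $u$ with $cu>2L+6D+7$, and put $y=u\log M$.

\smallskip\noindent
{\it Claim 1. If $\|S\|\le2M/3$ and $\partial(S)=O(\log M)$, then $\omega\setminus S$ has a component of size at least $Hy$ with probability at least $\kappa^2/32$.}

By transitivity, on average at least $(\kappa/3-o(1))M$ vertices of $\omega\setminus S$ lie in components of $\omega$ of size at least $\kappa M$. If the component of such a vertex in $\omega\setminus S$ is smaller than $Hy$, then it is joined to $S$ by an edge of $\Gamma_n$. This accounts for at most $Hy\,\partial(S)=o(M)$ vertices on average. Claim 1 follows from the Cauchy--Schwarz inequality and $\Ex|\omega|^2\le2M^2$.

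\smallskip\noindent
{\it Claim 2. The probability that $\omega\cap A$ has a component of size at least $y$ is less than $M^{-5}$.}

Let $J=\B(\omega\cap A)\setminus A$. Then $\|J\|$ is at most a sum of independent variables with values in $[0,D]$ and total mean at most $\partial(A)$. Hence $\Ex e^{\|J\|/D}\le M^{2L/D}$, and $\|J\|\le(2L+6D)\log M$ except with probability $M^{-6}$. Given $\omega\cap A$, the set $J$ is unselected with probability $e^{-\|J\|}$, and Claim 1 applies independently to $S=A\cup J$. If Claim 2 failed, we would get
\[
\Pb(|C^{(2)}|\ge y)\ge(M^{-5}-M^{-6})\,M^{-2L-6D}\kappa^2/32,
\]
contrary to eq.~\eqref{E:tail}.

\smallskip
A random choice shows that some $\lceil\log(1/a)|V|/|A|\rceil=O(M)$ images of $A$ under automorphisms cover all but $a|V|$ vertices. Mark each edge that leaves one of these images or meets an uncovered vertex. At most $a'M/\nu^2$ edges are marked. The \emph{cost} of a vertex is $\nu$ times the number of marked edges at it, and the cost of a set is the sum over its vertices. A \emph{piece} is a component of $\Gamma_n$ after the marked edges are deleted. By Claim 2 and Markov's inequality, with probability at least $1/3$ all pieces are smaller than $y$, the cost of $\omega$ is at most $4a'M$, and $|C^{(1)}|\ge\kappa M$.

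On this event take a rooted spanning tree on the pieces of $C^{(1)}$. Repeatedly choose a lowest piece $P$ whose subtree contains at least $Hy$ vertices. If the subtrees of its children contain at least $Hy$ vertices in total, remove some of them with total size in $[Hy,2Hy)$. Otherwise remove the whole subtree of $P$. This removes at least $\kappa M/(3Hy)$ disjoint sets, and each of them is connected once its piece $P$ is added. The cheapest one yields a connected union of pieces $S$ with
\[
Hy\le|S|\le3Hy,\qquad \operatorname{cost}(S)\le(12a'/\kappa+D/H)Hy\le cHy/4 .
\]

Now fix a connected set $S$ satisfying these bounds, and condition on its being a union of pieces. This reveals only $S$ and its neighbors along unmarked edges. With probability at least $e^{-cHy/4}$ the remaining neighbors are unselected, so that $S$ is a component. Claim 1 applies independently to $\B(S)$. Summing over $S$ gives
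\[
\Ex\big[\,|\omega|\,;\ |C^{(2)}|\ge Hy\big]\ge\kappa^2e^{-cHy/4}/96 .
\]
By the Cauchy--Schwarz inequality, $\Pb(|C^{(2)}|\ge Hy)$ is at least a constant times $M^{-2-cHu/2}$. This contradicts eq.~\eqref{E:tail}, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, Largest random component of a $k$-cube, \emph{Combinatorica} 2 (1982), 1--7.

\bibitem{Aldous} D.~Aldous, On the Markov chain simulation method for uniform combinatorial distributions and simulated annealing, \emph{Probab. Engrg. Inform. Sci.} 1 (1987), 33--46.

\bibitem{ABS} N.~Alon, I.~Benjamini and A.~Stacey, Percolation on finite graphs and isoperimetric inequalities, \emph{Ann. Probab.} 32 (2004), 1727--1745.

\bibitem{BS} L.~Babai and M.~Szegedy, Local expansion of symmetrical graphs, \emph{Combin. Probab. Comput.} 1 (1992), 1--11.

\bibitem{BKL} B.~Bollob\'as, Y.~Kohayakawa and T.~{\L}uczak, On the evolution of random Boolean functions, in \emph{Extremal Problems for Finite Sets}, Bolyai Soc. Math. Stud. 3 (1994), 137--156.

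\bibitem{Cherkassky} B.~V.~Cherkassky, A solution of a problem of multicommodity flows in a network, \emph{Ekonom. i Mat. Metody} 13 (1977), 143--151.

\bibitem{DM} M.~DeVos and B.~Mohar, Small separations in vertex transitive graphs, preprint, 2011.

\bibitem{DERST} S.~Diskin, P.~Easo, R.~Ramanan Radhakrishnan, B.~Sudakov and V.~Tassion, Supercritical sharpness of percolation, arXiv:2603.03257.

\bibitem{DK} S.~Diskin and M.~Krivelevich, Supercritical site percolation on the hypercube: small components are small, \emph{Combin. Probab. Comput.} 32 (2023), 422--427.

\bibitem{DKM} S.~Diskin, M.~Krivelevich and I.~Markbreit, Supercritical site percolation on regular graphs, arXiv:2603.19038.

\bibitem{Easo} P.~Easo, Sharpness and locality for percolation on finite transitive graphs, arXiv:2408.12039.

\bibitem{EH1} P.~Easo and T.~Hutchcroft, Supercritical percolation on finite transitive graphs I: Uniqueness of the giant component, arXiv:2112.12778.

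\bibitem{EH2} P.~Easo and T.~Hutchcroft, The critical percolation probability is local, arXiv:2310.10983.

\bibitem{Grimmett} G.~Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem{GM} G.~Grimmett and J.~Marstrand, The supercritical phase of percolation is well behaved, \emph{Proc. Roy. Soc. London Ser. A} 430 (1990), 439--457.

\bibitem{Hutchcroft} T.~Hutchcroft, Transience and anchored isoperimetric dimension of supercritical percolation clusters, \emph{Electron. J. Probab.} 28 (2023).

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{JR} E.~Y.~Jin and C.~M.~Reidys, Random induced subgraphs of Cayley graphs induced by transpositions, arXiv:0909.4037.

\bibitem{Karger} D.~R.~Karger, Random sampling in cut, flow, and network design problems, \emph{Math. Oper. Res.} 24 (1999), 383--413.

\bibitem{Lovasz} L.~Lov\'asz, On some connectivity properties of Eulerian graphs, \emph{Acta Math. Acad. Sci. Hungar.} 28 (1976), 129--138.

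\bibitem{Reidys} C.~M.~Reidys, Large components in random induced subgraphs of $n$-cubes, arXiv:0704.2868.

\bibitem{Sivakoff} D.~Sivakoff, Site percolation on the $d$-dimensional Hamming torus, \emph{Combin. Probab. Comput.} 23 (2014), 290--315.

\bibitem{TT} R.~Tessera and M.~Tointon, A finitary structure theorem for vertex-transitive graphs of polynomial growth, \emph{Combinatorica} 41 (2021), 263--298.

\bibitem{TN} T.~Tran and T.~M.~Nguyen, Locality of Bernoulli site percolation on transitive graphs, arXiv:2609.07026.

\end{thebibliography}

\end{document}
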